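\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\hm}{\mathfrak H_m}
\newcommand{\xp}{\boldsymbol x_\perp}
\newcommand{\zp}{\boldsymbol z_\perp}
\newcommand{\pp}{\boldsymbol p_\perp}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Modular operator for null cuts in free fields:\\ a direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morinelli, Tanimoto and Wegener proved that the one-particle modular Hamiltonian of a null cut in the free scalar field is a direct integral of shifted dilation generators. We give a short proof, for every continuous cut, every mass $m\ge0$ and every spacetime dimension at least three. Euler's integral for the Gamma function shows that, after a Mellin transform centred on the cut, the local subspace is the solution set of one linear relation, which is the Tomita equation in polar form. The Bisognano--Wichmann property is not assumed, either for wedges or for the $U(1)$-current.
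\end{abstract}

\tableofcontents

\section{Introduction}

Few regions in quantum field theory have an explicitly known modular Hamiltonian. Among them are the null cuts $N_C$, the parts of a null plane lying above the graph of a function $C$ of the transverse coordinates $\xp$. In the physics literature, their modular Hamiltonian is the null component of the stress-energy tensor integrated with the weight $2\pi(x_+-C(\xp))$ \cite{Wal12,CTT17}. This formula predicts that nested cuts give half-sided modular inclusions (HSMI), which is the hypothesis under which the quantum null energy condition is derived in \cite{CF20}.

For the free scalar field, a rigorous version is due to Morinelli, Tanimoto and Wegener. They write the one-particle space as a direct integral of $U(1)$-currents, one on each light ray, and prove that for continuous $C$
\begin{equation}\label{eq:intro}
 \log\Delta_{H(N_C)}\simeq\int^\oplus_{\RR^{D-1}}\Big(\log\Delta_{H_{U(1)}(\RR_+)}+2\pi C(\xp)P\Big)\,d\xp ,
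\end{equation}
where $P$ generates the translations of the ray \cite[Theorem 4.3]{MTW22}. The purpose of this note is to give a simpler proof of \eqref{eq:intro}.

The argument of \cite{MTW22} transports modular data that are known beforehand. The subspace of the flat cut is identified with that of a wedge by a duality theorem, which rests on direct integrals of real subspaces and on locality in spacetime. The Bisognano--Wichmann property \cite{BW76} is then applied twice, to the wedge and to the $U(1)$-current. A covariance result moves the flat cut to $N_C$. Finally, the generators are obtained from the structure theorem for HSMI and a decomposable functional calculus. The later treatment of cuts of null infinity in \cite{DMMR25} also starts from the Bisognano--Wichmann property of the current. That property is itself the case of a single ray, and it has a proof of some length, see \cite[Theorem 1.5.6]{CLL26}.

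We use none of these results. Instead we compute the subspace $H(N_C)$. After a Mellin transform in the lightlike momentum, centred on the cut, the vector of a test function $g$ becomes
\[
 e^{-\pi\lambda/2}\,\Gamma(1+i\lambda)\times\big(\text{Fourier transform of $g$ in the variable $\log(x_+-C(\xp))$}\big).
\]
It follows that $H(N_C)$ is carried onto the space of all square-integrable solutions of
\[
 \overline{\psi(-\lambda,\xp)}=e^{\pi\lambda}\psi(\lambda,\xp).
\]
This equation reads $J\psi=\Delta^{1/2}\psi$. Hence $\log\Delta=2\pi\lambda$, and undoing the transform gives \eqref{eq:intro}. Standardness and the modular conjugation come out at the same time. Apart from basic real analysis and the polar decomposition, the inputs are two identities for the Gamma function and the density of test functions in a Sobolev space.

The integral on which the proof rests is not new. It is the one behind the Hawking and Unruh effects \cite{Haw75,Unr76}; rigorous treatments of thermality on wedges and horizons include \cite{Sew82,Kay85,KW91}. For a single ray, the Gamma function multiplier is discussed in terms of the Mellin transform in \cite{AP26}. A logarithmic null coordinate is used in \cite{KR26} to diagonalize the known modular flow of a half-line, and in \cite{SS26} to check the KMS condition on a light cone. The decomposition of the one-particle space and the unitaries $T_C$ below are those of \cite{MTW22}. Our contribution is the observation that this classical integral determines the closed real subspace of an arbitrary cut, and so replaces the whole chain of results described above.

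Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:null} we compute $H(N_C)$. In Section \ref{sec:modular} we read off \eqref{eq:intro}, and then deduce the HSMI property and duality. Section \ref{sec:concluding} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard subspaces}

A closed real subspace $H$ of a complex Hilbert space is \textbf{standard} if $H+iH$ is dense and $H\cap iH=\{0\}$. Its Tomita operator $S_H:\xi+i\eta\mapsto\xi-i\eta$, where $\xi,\eta\in H$, is closed. The polar decomposition $S_H=J_H\Delta_H^{1/2}$ defines the \textbf{modular conjugation} $J_H$ and the \textbf{modular operator} $\Delta_H$. If $U$ is unitary, then $UH$ is standard and $S_{UH}=US_HU^*$ by definition, so $U$ carries $J_H,\Delta_H$ to $J_{UH},\Delta_{UH}$.

We need one example, an instance of the usual construction of a standard subspace from a pair $(J,\Delta)$ \cite{BGL02,Lon08}. Let $n\ge0$, with the convention that $\RR^0$ is a point of measure one.

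\begin{lemma}\label{lem:model}
The real subspace
\begin{equation}\label{eq:K}
 K=\big\{\psi\in L^2(\RR\times\RR^n):\ \overline{\psi(-\lambda,\xp)}=e^{\pi\lambda}\psi(\lambda,\xp)\ \text{ a.e.}\big\}
\end{equation}
is standard, $(J_K\psi)(\lambda,\xp)=\overline{\psi(-\lambda,\xp)}$, and $\log\Delta_K$ is multiplication by $2\pi\lambda$.
\end{lemma}
\begin{proof}
Let $J$ be the antiunitary involution in the statement and let $\Delta$ be multiplication by $e^{2\pi\lambda}$. Since $J\Delta J=\Delta^{-1}$, the operator $S=J\Delta^{1/2}$ is a closed, densely defined, antilinear involution. The relation in \eqref{eq:K} forces $\psi\in\cD(\Delta^{1/2})$, so $K=\ker(1-S)$ and $iK=\ker(1+S)$. Hence $K$ is closed, $K\cap iK=\{0\}$, $K+iK=\cD(S)$ and $S_K=S$. The claim follows from the uniqueness of the polar decomposition.
\end{proof}

\subsection{The free scalar field and the \texorpdfstring{$U(1)$}{U(1)}-current}

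The definitions are those of \cite{MTW22}. Fix $D\ge2$ and $m\ge0$. On Minkowski space $\RR^{D+1}$ we use the coordinates $x_\pm=(x_0\pm x_1)/\sqrt2$ and $\xp=(x_2,\dots,x_D)$, so that $x\cdot p=x_+p_-+x_-p_+-\xp\cdot\pp$. The one-particle space is $\hm=L^2(\RR^D,dp_1d\pp/p_0)$, where $p_0=(m^2+p_1^2+|\pp|^2)^{1/2}$. For a compactly supported distribution $f$, let $Ef$ be the restriction of $\int e^{ix\cdot p}f(x)\,dx$ to this mass shell.

The null plane $X^0_-=\{x_-=0\}$ has coordinates $(x_+,\xp)$. To an open set $R\subset X_-^0$ one assigns the real subspace
\[
 H(R)=\overline{\big\{E\big(\delta(x_-)\,\partial_{x_+}g\big):\ g\in C_0^\infty(R,\RR)\big\}}\subset\hm .
\]
We check below that these vectors have finite norm. The \textbf{null cut} of a continuous function $C:\RR^{D-1}\to\RR$ is $N_C=\{x\in X_-^0:x_+>C(\xp)\}$.

The \textbf{$U(1)$-current} has the one-particle space $\cH_{U(1)}=L^2(\RR,d\theta)$. Its translation generator $P$ is multiplication by $e^{-\theta}$. With $\hat f(q)=\int e^{iqx}f(x)\,dx$, the subspace of an open interval $I$ is
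\[
 H_{U(1)}(I)=\overline{\big\{\theta\mapsto\widehat{f'}(e^{-\theta}):\ f\in C_0^\infty(I,\RR)\big\}} .
\]
No property of these subspaces is assumed.

\section{Free scalar field on the null plane}\label{sec:null}

\subsection{Decomposition of the one-particle space}\label{sec:decomp}

Put $q=p_-$ and $\theta=-\log q$. For $\pp\ne0$, the map $p_1\mapsto\theta$ is a diffeomorphism of $\RR$ with derivative $1/p_0$. Hence $dp_1d\pp/p_0=d\theta\,d\pp$, also when $m=0$. This change of variables, followed by the unitary inverse Fourier transform in $\pp$, is a unitary
\[
 V:\hm\to L^2(\RR\times\RR^n,d\theta\,d\xp)=\int^\oplus_{\RR^n}\cH_{U(1)}\,d\xp,\qquad n=D-1 .
\]
It is the spatial decomposition of \cite{MTW22}.\footnote{The unitary $Q_{\mathrm S}$ of \cite[Theorem 4.3]{MTW22} is $V$ followed by one fixed change of realization of the current in every fibre. This does not affect \eqref{eq:intro}.} As usual, a direct integral $\int^\oplus A_{\xp}d\xp$ of self-adjoint operators acts fibrewise. Its domain consists of those $\xi$ with $\xi(\cdot,\xp)\in\cD(A_{\xp})$ a.e.\ and $\int\|A_{\xp}\xi(\cdot,\xp)\|^2d\xp<\infty$.

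For $g\in C_0^\infty(\RR\times\RR^n,\RR)$ set
\begin{equation}\label{eq:xi}
 \xi_g(\theta,\xp)=\int e^{iqx_+}\partial_{x_+}g(x_+,\xp)\,dx_+=-iq\int e^{iqx_+}g(x_+,\xp)\,dx_+,\qquad q=e^{-\theta}.
\end{equation}
This function has compact support in $\xp$ and is bounded by a multiple of $q(1+q)^{-2}$, so it is square-integrable. By the definition of $E$, we have $VE(\delta(x_-)\partial_{x_+}g)=(2\pi)^{n/2}\xi_g$. From now on we suppress $V$, so that
\begin{equation}\label{eq:HNC}
 H(N_C)=\overline{\{\xi_g:\ g\in C_0^\infty(N_C,\RR)\}} .
\end{equation}
Formulas \eqref{eq:xi} and \eqref{eq:HNC} also make sense for $n=0$. Then $C$ is a number and $H(N_C)=H_{U(1)}((C,\infty))$. We allow any $n\ge0$ in the next subsection, and so treat the field and the current together.

\subsection{The local subspace of a null cut}

Define two unitaries on $L^2(\RR\times\RR^n)$, both acting fibrewise, by
\[
 (T_C\xi)(\theta,\xp)=e^{iC(\xp)e^{-\theta}}\xi(\theta,\xp),\qquad
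 (\cF\xi)(\lambda,\xp)=\frac1{\sqrt{2\pi}}\int e^{-i\lambda\theta}\xi(\theta,\xp)\,d\theta .
\]
In terms of $q$, the map $\cF$ is the Mellin transform. For $\lambda\in\RR$ and $\operatorname{Re}z>0$ one has, with the principal branch of the power \cite[(5.9.1), (5.4.3)]{DLMF},
\begin{equation}\label{eq:euler}
 \int_0^\infty q^{i\lambda}e^{-zq}\,dq=\Gamma(1+i\lambda)\,z^{-1-i\lambda},\qquad
 |\Gamma(1+i\lambda)|^2=\frac{\pi\lambda}{\sinh\pi\lambda}.
\end{equation}
Therefore the function $\gamma(\lambda)=e^{-\pi\lambda/2}\,\Gamma(1+i\lambda)$ has no zeros and satisfies
\begin{equation}\label{eq:gamma}
 \overline{\gamma(-\lambda)}=e^{\pi\lambda}\gamma(\lambda),\qquad
 \tfrac12\big(|\gamma(\lambda)|^2+|\gamma(-\lambda)|^2\big)=\pi\lambda\coth\pi\lambda .
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $g\in C_0^\infty(N_C,\RR)$ and $G(s,\xp)=g(C(\xp)+e^s,\xp)$. Then $\cF T_C^*\xi_g=\gamma\,\cF G$.
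\end{lemma}
\begin{proof}
Fix $\xp$ and put $f(r)=g(C(\xp)+r,\xp)$. Then $f\in C_0^\infty((0,\infty))$ and $(T_C^*\xi_g)(\theta,\xp)=-iq\hat f(q)$. As $\hat f$ is integrable, we may insert a factor $e^{-\varepsilon q}$ and apply Fubini's theorem and \eqref{eq:euler}:
\begin{align*}
 \sqrt{2\pi}\,(\cF T_C^*\xi_g)(\lambda,\xp)&=-i\int_0^\infty q^{i\lambda}\hat f(q)\,dq
 =-i\,\Gamma(1+i\lambda)\lim_{\varepsilon\downarrow0}\int_0^\infty(\varepsilon-ir)^{-1-i\lambda}f(r)\,dr\\
 &=\gamma(\lambda)\int_0^\infty r^{-i\lambda}f(r)\,\frac{dr}r .
\end{align*}
The last step holds because $(\varepsilon-ir)^{-1-i\lambda}\to ie^{-\pi\lambda/2}r^{-1-i\lambda}$ uniformly on $\supp f$. Now substitute $r=e^s$.
\end{proof}

\begin{proposition}\label{prop:subspace}
For every continuous $C:\RR^n\to\RR$ one has $\cF T_C^*H(N_C)=K$.
\end{proposition}
\begin{proof}
By \eqref{eq:gamma}, a function $\psi=\gamma\varphi$ satisfies the relation in \eqref{eq:K} if and only if
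\begin{equation}\label{eq:real}
 \overline{\varphi(-\lambda,\xp)}=\varphi(\lambda,\xp).
\end{equation}
Fourier transforms of real functions satisfy \eqref{eq:real}, so Lemma \ref{lem:mellin} gives $\cF T_C^*H(N_C)\subset K$.

For the converse, note that \eqref{eq:real} makes $|\varphi|$ even in $\lambda$. Hence, by \eqref{eq:gamma},
\[
 \|\gamma\varphi\|^2=\int\pi\lambda\coth(\pi\lambda)\,|\varphi(\lambda,\xp)|^2\,d\lambda\,d\xp .
\]
The weight lies between two positive multiples of $1+|\lambda|$. Thus $G\mapsto\gamma\,\cF G$ is a topological isomorphism from the real Hilbert space $W^{1/2,2}(\RR,\RR)\otimes L^2(\RR^n,\RR)$ onto $K$, where $W^{1/2,2}$ is the Sobolev space of order $\frac12$. Test functions are dense in both factors. It is therefore enough to show that $\gamma\,\cF(A\otimes b)\in\cF T_C^*H(N_C)$ for $A\in C_0^\infty(\RR,\RR)$ and $b\in C_0^\infty(\RR^n,\RR)$.

Define $a\in C_0^\infty((0,\infty),\RR)$ by $a(e^s)=A(s)$. Choose polynomials $C_k$ with $C\le C_k\le C+\frac1k$ on $\supp b$. The function $g_k(x_+,\xp)=a(x_+-C_k(\xp))\,b(\xp)$ belongs to $C_0^\infty(N_C,\RR)$, and $\xi_{g_k}=T_{C_k}\xi_{a\otimes b}$ by \eqref{eq:xi}. Dominated convergence and Lemma \ref{lem:mellin} for the cut $0$ give
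\[
 \cF T_C^*\xi_{g_k}=\cF\, T_{C_k-C}\,\xi_{a\otimes b}\longrightarrow\cF\xi_{a\otimes b}=\gamma\,\cF(A\otimes b).\qedhere
\]
\end{proof}

\section{Modular operator for null cuts}\label{sec:modular}

\subsection{Decomposition of the modular operator}

\begin{theorem}\label{thm:main}
Let $D\ge2$, $m\ge0$, and let $C:\RR^{D-1}\to\RR$ be continuous. The subspaces $H(N_C)$ and $H_{U(1)}(\RR_+)$ are standard, and under the unitary $V$
\begin{equation}\label{eq:main}
 \log\Delta_{H(N_C)}=\int^\oplus_{\RR^{D-1}}\Big(\log\Delta_{H_{U(1)}(\RR_+)}+2\pi C(\xp)P\Big)\,d\xp
\end{equation}
as self-adjoint operators. The sum in each fibre is essentially self-adjoint and stands for its closure.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:subspace} and Lemma \ref{lem:model}, the subspace $H(N_C)=T_C\cF^*K$ is standard and
\begin{equation}\label{eq:diag}
 \log\Delta_{H(N_C)}=T_C\,\cF^*(2\pi\lambda)\cF\,T_C^* .
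\end{equation}
The case $n=0$, $C=0$ says that $H_{U(1)}(\RR_+)$ is standard and that
\[
 L:=\log\Delta_{H_{U(1)}(\RR_+)}=-2\pi i\,\partial_\theta
\]
on its usual domain. For $n=D-1$, every factor in \eqref{eq:diag} acts fibrewise. By Fubini's theorem, the right-hand side of \eqref{eq:diag} is then $\int^\oplus L_{C(\xp)}\,d\xp$, domains included, where $L_c=e^{icP}Le^{-icP}$.

It remains to identify $L_c$. The space $C_0^\infty(\RR)$ is a core for $L$, and $e^{icP}$ maps it onto itself, so it is a core for $L_c$. On this core,
\[
 L_c=e^{ice^{-\theta}}(-2\pi i\,\partial_\theta)\,e^{-ice^{-\theta}}=-2\pi i\,\partial_\theta+2\pi c\,e^{-\theta}=L+2\pi cP .
\]
The operator $L+2\pi cP$ on $\cD(L)\cap\cD(P)$ is symmetric and agrees with the self-adjoint operator $L_c$ on a core for $L_c$. Hence its closure is $L_c$.
\end{proof}

This completes the proof of \eqref{eq:intro}. The equality $H(N_C)=T_C\cF^*K$ also gives the modular group and the modular conjugation:
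\begin{equation}\label{eq:explicit}
\begin{aligned}
 (\Delta_{H(N_C)}^{it}\xi)(\theta,\xp)&=e^{i(1-e^{-2\pi t})C(\xp)e^{-\theta}}\,\xi(\theta+2\pi t,\xp),\\
 (J_{H(N_C)}\xi)(\theta,\xp)&=e^{2iC(\xp)e^{-\theta}}\,\overline{\xi(\theta,\xp)} .
\end{aligned}
\end{equation}

\subsection{Inclusions and duality}

Nothing in this subsection is needed for Theorem \ref{thm:main}. We show that structural results which precede the theorem in \cite{MTW22} now follow from the computation above. Let $H'=\{\xi:\operatorname{Im}\langle\xi,\eta\rangle=0\text{ for all }\eta\in H\}$. Every standard subspace satisfies $\Delta_H^{it}H=H$, $J_HH=H'$ and $H''=H$ \cite{Lon08}. An inclusion $H_2\subset H_1$ of standard subspaces is a \textbf{HSMI} if $\Delta_{H_1}^{-it}H_2\subset H_2$ for $t\ge0$. We write $N_C^\dagger=\{x\in X_-^0:x_+<C(\xp)\}$.

\begin{corollary}\label{cor:structure}
Let $C,C_1,C_2:\RR^{D-1}\to\RR$ be continuous.
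\begin{enumerate}[(a)]
\item $H(N_C)=T_CH(N_0)=\{\xi:\ \xi(\cdot,\xp)\in H_{U(1)}((C(\xp),\infty))\text{ a.e.}\}$.
\item $\Delta_{H(N_{C_1})}^{-it}H(N_{C_2})=H(N_{C_1+e^{2\pi t}(C_2-C_1)})$. In particular, if $C_1\le C_2$, then $H(N_{C_2})\subset H(N_{C_1})$ is a HSMI.
\item $H(N_C)'=H(N_C^\dagger)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The space $K$ does not depend on $C$ and is defined fibrewise. Apply Proposition \ref{prop:subspace} with $n=D-1$ and with $n=0$.

(b) By \eqref{eq:explicit}, $\Delta_{H(N_0)}^{-it}T_B=T_{e^{2\pi t}B}\Delta_{H(N_0)}^{-it}$ for continuous $B$. So, by (a), the left-hand side equals
\[
 T_{C_1}\Delta_{H(N_0)}^{-it}T_{C_2-C_1}H(N_0)=T_{C_1+e^{2\pi t}(C_2-C_1)}H(N_0).
\]
If $C_1\le C_2$ and $t\ge0$, then $C_1+e^{2\pi t}(C_2-C_1)\ge C_2$.

(c) The operator $J_0=J_{H(N_0)}$ is complex conjugation. It sends $\xi_g$ to the vector of $-g(-x_+,\xp)$. Hence $H(N_C)'=T_CJ_0H(N_0)=J_0H(N_{-C})=H(N_C^\dagger)$.
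\end{proof}

The vacuum modular operator of the von Neumann algebra of a standard subspace $H$ is the second quantization of $\Delta_H$ \cite{LRT78}. Hence (b) holds for the null cut algebras as well.

Finally we relate null cuts to open regions of spacetime. For open $O\subset\RR^{D+1}$, let $H(O)$ be the closure of $E\,C_0^\infty(O,\RR)$. For any set $S$, let $S'$ be the interior of its spacelike complement. Locality of the free field says that $H(O')\subset H(O)'$. The next proof follows the scheme of \cite[Theorem 3.12]{MTW22}; the growth condition is discussed in Section \ref{sec:concluding}.

\begin{proposition}\label{prop:bulk}
If $C$ is continuous and $|C(\xp)|\le\kappa(1+|\xp|^2)$ for some $\kappa$, then $H(N_C)=H(N_C'')$.
\end{proposition}
\begin{proof}
Write $N=N_C$. Let $g\in C_0^\infty(N^\dagger,\RR)$ and let $Q\subset N^\dagger$ be a compact neighbourhood of $\supp g$. There is $M>0$ such that
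\[
 x_+-C(\zp)\le M|\xp-\zp|^2\qquad\text{for all }(x_+,\xp)\in Q,\ \zp\in\RR^{D-1}.
\]
Indeed, uniformly on $Q$, the left-hand side is negative for $\zp$ near $\xp$ and grows at most quadratically. If $(x_+,\xp)\in Q$, $0<x_-<\frac1{2M}$ and $z\in N$, it follows that $(x-z)^2=2x_-(x_+-z_+)-|\xp-\zp|^2<0$. Take $\delta_k\in C_0^\infty((0,\frac1k))$ nonnegative with integral one. For large $k$, the function $\delta_k(x_-)\partial_{x_+}g$ is supported in $N'$. Its vector is $\hat\delta_k(p_+)E(\delta(x_-)\partial_{x_+}g)$, which tends to $E(\delta(x_-)\partial_{x_+}g)$ by dominated convergence. Thus $H(N^\dagger)\subset H(N')$. Reversing the signs of $x_\pm$ gives $H(N)\subset H((N^\dagger)')$.

Next, $N'\subset\{x_->0\}$ and $(N^\dagger)'\subset\{x_-<0\}$. If these two open sets were not spacelike separated, they would contain a pair of timelike separated points. The open double cone between these points meets $X_-^0$, and so contains a point of the dense subset $N\cup N^\dagger$. That point is timelike to both, a contradiction. So $(N^\dagger)'\subset N''$, and locality and Corollary \ref{cor:structure}(c) give
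\[
 H(N)\subset H((N^\dagger)')\subset H(N'')\subset H(N')'\subset H(N^\dagger)'=H(N).\qedhere
\]
\end{proof}

For $C=0$, the region $N_0''$ is the wedge $\{|x_0|<x_1\}$, and the shifts of $\theta$ in \eqref{eq:explicit} are its boosts. So the Bisognano--Wichmann property of the wedge is also a consequence of the computation.

\section{Concluding remarks}\label{sec:concluding}

\begin{itemize}
\item Continuity of $C$ served only to make $N_C$ open and to choose the $C_k$. Suppose that $C$ is measurable, a case considered in \cite[Section 6]{MTW22}. Admit in \eqref{eq:HNC} all real measurable $g$ with $g(\cdot,\xp)\in C_0^\infty((C(\xp),\infty))$ and $\xi_g\in L^2$. Then one can take $C_k=C$, and Theorem \ref{thm:main} holds with the same proof.

\item Theorem \ref{thm:main} and Corollary \ref{cor:structure} need no growth condition. Proposition \ref{prop:bulk} does need one, although none is stated in the version of \cite{MTW22} that we cite. For $C(\xp)=-|\xp|^4$, every point with $x_->0$ is timelike to some far away point of $N_C$. Then $N_C'=\emptyset$, and $H(N_C'')=\hm$ is not standard.

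\item As in \cite{MTW22}, the argument takes place in the one-particle space. It says nothing about interacting models, and it does not define the stress-energy tensor on the null plane.
\end{itemize}

\end{document}
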